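# A short proof of adaptivity in functional linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comte and Johannes [*Ann. Statist.* **40** (2012) 2765–2797] bound the maximal weighted risk of a thresholded projection estimator of the slope function whose dimension is selected from the data. They treat Gaussian observations and observations with 64 moments separately, the latter by Talagrand's inequality. We give one short argument that covers both cases, for the same estimator and the same classes of slope functions and covariance operators. The error is split into a noise term, bounded by a Gaussian integration, and a residual term, for which a variance computation suffices. The argument needs only 18 moments, and its constants do not depend on the weight sequences that define the classes.

## 1. Introduction

Functional linear regression explains a real response $Y$ by a random element $X$ of a separable Hilbert space $(\mathbb H,\langle\cdot,\cdot\rangle)$ through the equation
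$$Y=\langle\beta,X\rangle+\sigma\varepsilon,\qquad\sigma>0,\tag{1.1}$$
where $\varepsilon$ is centred with unit variance. The slope $\beta\in\mathbb H$ is to be estimated from $n$ independent copies $(Y_i,X_i)$ of $(Y,X)$.

Cardot and Johannes [4] measure the accuracy of an estimator $\widehat\beta$ in a weighted norm, uniformly over a class $\mathcal F$ of slopes and a class $\mathcal G$ of covariance operators $\Gamma$ of $X$:
$$R_\omega[\widehat\beta;\mathcal F,\mathcal G]:=\sup_{\beta\in\mathcal F}\sup_{\Gamma\in\mathcal G}\mathbb E\|\widehat\beta-\beta\|_\omega^2 .$$
Different weights $\omega$ correspond to prediction, to estimation of $\beta$ and to estimation of its derivatives. They show that a thresholded projection estimator $\widehat\beta_m$ is rate optimal if its dimension $m$ is tuned to $\mathcal F$ and $\mathcal G$. Comte and Johannes [6] select the dimension from the data, adapting the method of Goldenshluger and Lepski [10]. Their main results, Theorems 3.2 and 3.4, bound the risk of the resulting estimator under normality and under moment conditions, respectively.

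The proof in [6] compares the random penalty and the random range of dimensions, from above and from below, with deterministic counterparts. It then establishes concentration twice, the second time by truncation and Talagrand's inequality. Its appendices contain nineteen auxiliary statements. The same comparison scheme is used for related problems in [1] and [14]. We know of no other proof of the two theorems.

In this paper we derive both theorems from a single bound, using three observations.

1. The estimator is a least squares fit, so its stochastic error is the fit to the noise plus the fit to the approximation residual. The residual is what complicates the concentration step in [6]. It needs no concentration at all: its second moments can be summed over all admissible dimensions.
2. The noise term has an exponential moment on an event where certain empirical Gram matrices are close to the identity. The *random* penalty absorbs this term pathwise, so no deterministic penalty is needed.
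3. In the Gram–Schmidt basis associated with $\Gamma$, the approximation error is controlled by comparing partial sums.

The argument also closes a gap. The contrast in [6] is defined without a positive part, and inequality (2.5) of that paper can then fail. We prove the risk bound for the rule as printed and for the rule with the positive part (Remark 2.1).

The individual devices have precedents. Separating noise from approximation residual is standard for random design least squares [5, 13]. The scalar exponential inequality in Lemma A.1 is of the type studied by Bercu and Touati [2] and Delyon [9]. Integrating it against a Gaussian law is the method of mixtures [8], applied to quadratic forms in [12]. Proposition 3.1 is in the spirit of multilevel norm equivalences [7], and the relation between Lepski's method and model selection is discussed by Birgé [3]. No lemma of [6] is used. We quote only two classical inequalities, stated in Appendix A.

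Section 2 recalls the estimator and proves a deterministic bound for its error. Section 3 introduces the classes and deduces the risk bound from two propositions, which are proved in the Appendix.

## 2. Methodology

Throughout, $X$ is centred and independent of $\varepsilon$, $\mathbb E\|X\|^2<\infty$, and $\Gamma$ is strictly positive. We write $\langle f,h\rangle_\Gamma:=\langle\Gamma f,h\rangle=\mathbb E\langle f,X\rangle\langle h,X\rangle$. The symbols $\|\cdot\|_s$ and $\|\cdot\|_{L^q}$ denote the spectral norm and the $L^q$-norm, and $\|\cdot\|$ is the norm of $\mathbb H$ or the Euclidean norm.

### 2.1. Thresholded projection estimator

Fix an orthonormal basis $(\psi_j)_{j\ge1}$ of $\mathbb H$ and let $\mathbb H_m$ be the span of its first $m$ elements. Put $[h]_j:=\langle h,\psi_j\rangle$ and $[h]_{\underline m}:=([h]_1,\dots,[h]_m)^t$. For a positive sequence $w$, let
$$\|h\|_w^2:=\sum_j w_j[h]_j^2,\qquad[\nabla_w]_{\underline m}:=\operatorname{diag}(w_1,\dots,w_m).$$
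The weights $\omega$ of the risk satisfy $\omega_1=1$, and we set $\omega_{(m)}:=\max_{j\le m}\omega_j$.

Let $[\Gamma]_{\underline m}:=\mathbb E[X]_{\underline m}[X]_{\underline m}^t$, and define
$$[\widehat\Gamma]_{\underline m}:=\frac1n\sum_{i=1}^n[X_i]_{\underline m}[X_i]_{\underline m}^t,\qquad[\widehat g]_{\underline m}:=\frac1n\sum_{i=1}^nY_i[X_i]_{\underline m}.$$
The estimator $\widehat\beta_m\in\mathbb H_m$ of [4] has coefficient vector $[\widehat\Gamma]_{\underline m}^{-1}[\widehat g]_{\underline m}$ if $\|[\widehat\Gamma]_{\underline m}^{-1}\|_s\le n$. Otherwise it is *thresholded*, that is, set to zero. For a singular matrix the norm of the inverse is taken to be $\infty$.

Let $P_m$ be the orthogonal projection of $\mathbb R^n$ onto $\{(\langle h,X_i\rangle)_{i\le n}:h\in\mathbb H_m\}$. If $[\widehat\Gamma]_{\underline m}$ is nonsingular and $y\in\mathbb R^n$, let $L_my$ be the unique $h\in\mathbb H_m$ with $(\langle h,X_i\rangle)_{i\le n}=P_my$. Unless it is thresholded, $\widehat\beta_m$ equals $L_m\mathbf Y$, where $\mathbf Y:=(Y_i)_{i\le n}$.

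The Galerkin solution $\beta^m$ is the $\langle\cdot,\cdot\rangle_\Gamma$-orthogonal projection of $\beta$ onto $\mathbb H_m$. With $\boldsymbol\varepsilon:=(\varepsilon_i)_{i\le n}$ and $\mathbf R_m:=(\langle\beta-\beta^m,X_i\rangle)_{i\le n}$, linearity gives
$$L_m\mathbf Y=\beta^m+\sigma L_m\boldsymbol\varepsilon+L_m\mathbf R_m.\tag{2.1}$$

### 2.2. Data-driven thresholded projection estimator

The following definitions are those of [6]. Let $N:=\lfloor n^{1/4}\rfloor$ and $M_n^\omega:=\max\{1\le m\le N:\omega_{(m)}\le n\}$. For a sequence $a$, let
$$M_n(a):=\min\Big\{2\le m\le M_n^\omega:\ m\,\omega_{(m)}a_m>\frac n{1+\log n}\Big\}-1,$$
with $M_n(a):=M_n^\omega$ if the set is empty. The largest admissible dimension is $\widehat M:=M_n(a)$ for $a_m=\|[\widehat\Gamma]_{\underline m}^{-1}\|_s$. In particular, $1\le\widehat M\le N$.

Next put
$$\widehat\Delta_m:=\max_{k\le m}\big\|[\nabla_\omega]_{\underline k}^{1/2}[\widehat\Gamma]_{\underline k}^{-1}[\nabla_\omega]_{\underline k}^{1/2}\big\|_s,\qquad\widehat\Lambda_m:=\frac{\log(\widehat\Delta_m\vee(m+2))}{\log(m+2)},\qquad\widehat\delta_m:=m\widehat\Delta_m\widehat\Lambda_m .$$
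With $\widehat\sigma_Y^2:=n^{-1}\|\mathbf Y\|^2$ and a numerical constant $\kappa$, the penalty is
$$\widehat{\operatorname{pen}}_m:=14\kappa\,\widehat\sigma_m^2\,\widehat\delta_m/n,\qquad\widehat\sigma_m^2:=2\big(\widehat\sigma_Y^2+[\widehat g]_{\underline m}^t[\widehat\Gamma]_{\underline m}^{-1}[\widehat g]_{\underline m}\big).$$
We abbreviate it to $p_m$. Finally, let
$$\Psi_m:=\max_{m\le k\le\widehat M}\big\{\|\widehat\beta_k-\widehat\beta_m\|_\omega^2-p_k\big\},\qquad\widehat m:=\operatorname*{arg\,min}_{1\le m\le\widehat M}\{\Psi_m+p_m\}.\tag{2.2}$$
Ties are resolved in favour of the smallest index, and $\widehat m:=1$ if $\widehat M=1$.

Since $[\widehat g]_{\underline m}^t[\widehat\Gamma]_{\underline m}^{-1}[\widehat g]_{\underline m}=n^{-1}\|P_m\mathbf Y\|^2$, we have
$$2\widehat\sigma_Y^2\le\widehat\sigma_m^2\le4\widehat\sigma_Y^2.\tag{2.3}$$
The definition of $\widehat\Delta_k$ implies
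$$\|h\|_\omega^2\le\widehat\Delta_k\,\frac1n\sum_{i=1}^n\langle h,X_i\rangle^2\qquad\text{for all }h\in\mathbb H_k.\tag{2.4}$$

All that we need to know about the selection rule is contained in the next lemma.

**Lemma 2.1.** *Let $1\le m\le\widehat M$, and let $0=A_m\le A_{m+1}\le\dots\le A_{\widehat M}$ satisfy*
$$\|\widehat\beta_k-\widehat\beta_l\|_\omega^2\le A_k-A_l\qquad\text{for }m\le l<k\le\widehat M.$$
*Then*
$$\|\widehat\beta_{\widehat m}-\widehat\beta_m\|_\omega^2\le p_m+\max_{m\le k\le\widehat M}(2A_k-p_k)_+ .$$

*Proof.* The criterion $\Psi_l+p_l$ is nonnegative and vanishes at $l=\widehat M$. Hence $\widehat m$ is the smallest index $l$ such that
$$\|\widehat\beta_k-\widehat\beta_l\|_\omega^2\le p_k-p_l\qquad\text{for all }l\le k\le\widehat M.\tag{2.5}$$
If $\widehat m\le m$, this gives $\|\widehat\beta_m-\widehat\beta_{\widehat m}\|_\omega^2\le p_m$.

Otherwise, let $l$ maximize $A_l-p_l$ over $\{m,\dots,\widehat M\}$. Then $A_k-A_l\le p_k-p_l$ for $k\ge l$, so $l$ satisfies (2.5) and $m<\widehat m\le l$. Maximality also gives $p_l-A_l\le p_m$. Therefore
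$$\|\widehat\beta_{\widehat m}-\widehat\beta_m\|_\omega^2\le A_l=(2A_l-p_l)+(p_l-A_l)\le(2A_l-p_l)+p_m.\qquad\square$$

Corresponding to the last two terms of (2.1), define
$$\nu_k:=\frac{\sigma^2\widehat\Delta_k}n\|P_k\boldsymbol\varepsilon\|^2,\qquad\zeta_k:=\frac{\widehat\Delta_k}n\|P_k\mathbf R_k\|^2,$$
$$T:=\max_{1\le k\le\widehat M}(6\nu_k-p_k)_+,\qquad Z_m:=\sum_{k=m}^{\widehat M}\zeta_k .$$

**Proposition 2.2.** *Suppose that none of $\widehat\beta_1,\dots,\widehat\beta_{\widehat M}$ is thresholded. Let $(B_k)$ be a sequence such that*
$$\|\beta-\beta^k\|_\omega^2\le B_k\quad\text{and}\quad\|\beta^k-\beta^l\|_\omega^2\le B_l-B_k\qquad\text{for all }1\le l\le k.\tag{2.6}$$
*Then, for every $1\le m\le\widehat M$,*
$$\|\widehat\beta_{\widehat m}-\beta\|_\omega^2\le3p_m+18B_m+3T+54Z_m .$$

*Proof.* Let $l<k\le\widehat M$. The projections are nested and $\widehat\Delta_l\le\widehat\Delta_k$, so (2.4) yields
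$$\|\sigma L_k\boldsymbol\varepsilon-\sigma L_l\boldsymbol\varepsilon\|_\omega^2\le\frac{\sigma^2\widehat\Delta_k}n\big(\|P_k\boldsymbol\varepsilon\|^2-\|P_l\boldsymbol\varepsilon\|^2\big)\le\nu_k-\nu_l .$$
It also yields $\|\sigma L_k\boldsymbol\varepsilon\|_\omega^2\le\nu_k$ and $\|L_k\mathbf R_k\|_\omega^2\le\zeta_k$. In particular, $\|L_k\mathbf R_k-L_l\mathbf R_l\|_\omega^2\le2(\zeta_l+\zeta_k)$. By (2.1), Lemma 2.1 therefore applies with
$$A_k:=3\Big\{(B_m-B_k)+(\nu_k-\nu_m)+2\sum_{j=m+1}^k(\zeta_{j-1}+\zeta_j)\Big\}.$$
As $2A_k\le6B_m+6\nu_k+24Z_m$, we obtain
$$\|\widehat\beta_{\widehat m}-\widehat\beta_m\|_\omega^2\le p_m+T+6B_m+24Z_m .$$
Moreover, by (2.1) again,
$$\|\widehat\beta_m-\beta\|_\omega^2\le3(B_m+\nu_m+\zeta_m)\le\tfrac12(p_m+T)+3B_m+3Z_m .$$
Twice the sum of these two bounds is the asserted one. $\square$

**Remark 2.1.** Inequality (2.5) of [6] states that
$$\|\widehat\beta_{\widehat m}-\beta\|_\omega^2\le6(\Psi_m+p_m)+3\|\widehat\beta_m-\beta\|_\omega^2 .$$
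For the contrast (2.2) this is not a valid deterministic inequality. Take $\widehat M=2$, $m=1$, $p_1<p_2$, $\widehat\beta_1=\beta$ and $\|\widehat\beta_2-\widehat\beta_1\|_\omega^2=p_2-p_1+t$ with small $t>0$. Then $\widehat m=2$, while the right-hand side equals $6t$.

The inequality does hold if $\Psi_m$ is replaced by $(\Psi_m)_+$, as is usual for this method [10, 15]. Our proof covers that rule too. For its minimizer $\check m$, considering $\check m\le m$ and $\check m>m$ in turn gives
$$\|\widehat\beta_{\check m}-\widehat\beta_m\|_\omega^2\le2p_m+2(\Psi_m)_+\le2p_m+\max_{m\le k\le\widehat M}(2A_k-p_k)_+ .$$
So Proposition 2.2 holds for $\check m$ with $5p_m$ in place of $3p_m$, and the proof of Theorem 3.3 below is unchanged.

## 3. Minimax-optimality

### 3.1. Notations and basic assumptions

For positive sequences $b$ and $\gamma$, a radius $r>0$ and a constant $d\ge1$, let $\mathcal F_b^r:=\{h\in\mathbb H:\|h\|_b^2\le r\}$. Let $\mathcal G_\gamma^d$ be the class of strictly positive nuclear operators $\Gamma$ such that
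$$d^{-2}\|f\|_{\gamma^2}^2\le\|\Gamma f\|^2\le d^2\|f\|_{\gamma^2}^2\qquad\text{for all }f\in\mathbb H.\tag{3.1}$$
Operations on sequences are taken termwise. The conditions on the sequences are those of [6].

**Assumption 3.1.** We have $\omega_1=b_1=\gamma_1=1$, the sequence $\gamma$ is summable, and each of $1/b$, $\omega/b$, $\gamma$ and $\gamma^2/\omega$ is nonincreasing with limit zero.

**Assumption 3.2.** For some $\eta\ge1$, $\|\varepsilon\|_{L^{18}}\le\eta$ and $\|\langle h,X\rangle\|_{L^{18}}\le\eta\|h\|_\Gamma$ for all $h\in\mathbb H$.

The rate is defined as in [6]. Put
$$\Delta_m^\gamma:=\max_{j\le m}\frac{\omega_j}{\gamma_j},\qquad\delta_m^\gamma:=m\Delta_m^\gamma\frac{\log(\Delta_m^\gamma\vee(m+2))}{\log(m+2)},\qquad M_n^-:=M_n(16d^3/\gamma),$$
$$R_n^\diamond:=\min_{1\le m\le M_n^-}\max\Big(\frac{\omega_m}{b_m},\frac{\delta_m^\gamma}n\Big).$$
From now on, $C$ denotes numerical constants that may differ between occurrences.

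### 3.2. Minimax-optimality of the data-driven estimation procedure

It remains to estimate the four terms in Proposition 2.2. The first proposition deals with approximation and is proved in Appendix B.

**Proposition 3.1.** *Under Assumption 3.1, let $\beta\in\mathcal F_b^r$ and $\Gamma\in\mathcal G_\gamma^d$. There is a sequence $(B_k)$ satisfying (2.6) such that, for all $k\ge1$,*
$$B_k\le d^4r\,\frac{\omega_k}{b_k}\qquad\text{and}\qquad\|\beta-\beta^k\|_\Gamma^2\le dr\,\frac{\gamma_k}{b_k}.$$

The second collects the probabilistic estimates and is proved in Appendix C.

**Proposition 3.2.** *Under Assumptions 3.1 and 3.2, let $\beta\in\mathcal F_b^r$, $\Gamma\in\mathcal G_\gamma^d$, $\kappa\ge18$ and $1\le m\le M_n^-$. There is an event $\mathcal E_n$ with the following properties.*

1. *If $n\ge2d$, then on $\mathcal E_n$ we have $m\le\widehat M$, none of $\widehat\beta_1,\dots,\widehat\beta_{\widehat M}$ is thresholded, and $p_m\le C\kappa d^3(\sigma^2+r)\,\delta_m^\gamma/n$.*
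2. *$\mathbb E(T\,\mathbb 1_{\mathcal E_n})\le C\sigma^2/n$.*
3. *$\mathbb E(Z_m\mathbb 1_{\mathcal E_n})\le2d^2r\,(\omega_m/b_m+\eta^8/n)$.*
4. *$\mathbb E(\|\widehat\beta_{\widehat m}-\beta\|_\omega^2\,\mathbb 1_{\mathcal E_n^c})\le Cd(\sigma^2+r)\,\eta^{34}/n$. Moreover, $\mathbb E\|\widehat\beta_{\widehat m}-\beta\|_\omega^2\le4nd(\sigma^2+r)$.*

**Theorem 3.3.** *Consider an i.i.d. sample of size $n$ from (1.1). Let Assumptions 3.1 and 3.2 hold, and let $\kappa\ge18$. Then, for all $n\ge1$,*
$$R_\omega[\widehat\beta_{\widehat m};\mathcal F_b^r,\mathcal G_\gamma^d]\le C\kappa d^4(\sigma^2+r)\big\{R_n^\diamond+\eta^{34}n^{-1}\big\}.$$

*Proof.* If $n<2d$, the last bound of Proposition 3.2 is at most $16d^3(\sigma^2+r)/n$, which suffices.

Let $n\ge2d$, and let $m$ attain the minimum in $R_n^\diamond$. By part 1 of Proposition 3.2, Proposition 2.2 applies on $\mathcal E_n$ with the sequence $(B_k)$ of Proposition 3.1. There $3p_m+18B_m\le C\kappa d^4(\sigma^2+r)R_n^\diamond$. Parts 2 and 3 bound the expectations of the other two terms on $\mathcal E_n$, and part 4 bounds the contribution of $\mathcal E_n^c$. $\square$

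**Remark 3.1.** Theorems 3.2 and 3.4 of [6] assert, respectively, the bounds
$$K(d)(\sigma^2+r)\{R_n^\diamond+\Sigma n^{-1}\}\qquad\text{and}\qquad K(d)(\sigma^2+r)\{R_n^\diamond+K'\eta^{64}\Sigma n^{-1}\}.$$
Here $\Sigma\ge\sum_j\gamma_j\ge1$ depends on $\mathcal G_\gamma^d$, and $K'$ depends on $\sigma$, $\eta$ and both classes.

The first bound is for Gaussian $(X,\varepsilon)$ and $\kappa=96$. In that case Assumption 3.2 holds with $\eta=3$, since $17!!<3^{18}$. The second is for $\kappa=288$ and assumes the inequalities of Assumption 3.2 with an exponent of at least $64$ in place of $18$. Hence Theorem 3.3 contains both results, with $\Sigma$ and $K'$ replaced by $1$.

**Remark 3.2.** Let $R_n^*:=\min_{m\ge1}\max\big(\omega_m/b_m,\ n^{-1}\sum_{j\le m}\omega_j/\gamma_j\big)$ be the rate in the minimax lower bound of [4]. Since $R_n^\diamond\ge1/n$, Theorem 3.3 shows that $\widehat\beta_{\widehat m}$ attains $R_n^*$ up to a constant whenever $\sup_nR_n^\diamond/R_n^*<\infty$. This is the condition of Corollary 3.5 in [6].

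# APPENDIX

## A. Preliminary results

We use two classical inequalities.

* **Löwner–Heinz** [11]. If $S_1,S_2$ are bounded nonnegative self-adjoint operators and $S_1^2\le S_2^2$, then $S_1\le S_2$.
* **Marcinkiewicz–Zygmund** [16, Theorem 2.10]. If $\xi_1,\dots,\xi_n$ are i.i.d. and centred, then $\|\sum_i\xi_i\|_{L^9}\le C\sqrt n\,\|\xi_1\|_{L^9}$.

By the first of these, (3.1) implies
$$d^{-1}\|f\|_\gamma^2\le\|f\|_\Gamma^2\le d\|f\|_\gamma^2\qquad\text{for all }f\in\mathbb H.\tag{A.1}$$
In particular, for $\beta\in\mathcal F_b^r$,
$$\sigma^2\le\sigma_Y^2:=\mathbb EY^2=\sigma^2+\|\beta\|_\Gamma^2\le d(\sigma^2+r).$$

Let $(e_j)$ be obtained from $(\psi_j)$ by Gram–Schmidt orthonormalization with respect to $\langle\cdot,\cdot\rangle_\Gamma$. Thus $e_1,\dots,e_k$ span $\mathbb H_k$.

**Lemma A.1.** *Let $U,U_1,\dots,U_n$ be i.i.d. vectors in $\mathbb R^k$ with $\mathbb EUU^t=I$, and put $D(U):=\|n^{-1}\sum_iU_iU_i^t-I\|_s$.*

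1. *If every coordinate of $U$ has $L^{18}$-norm at most $\lambda$, then $\|D(U)\|_{L^9}\le Ck\lambda^2n^{-1/2}$.*
2. *If $U$ is centred and $S:=n^{-1/2}\sum_iU_i$, then $\mathbb E\big(e^{\|S\|^2/10}\,\mathbb 1_{\{D(U)\le1/2\}}\big)\le2^{k/2}$.*

*Proof.* (1) By the Marcinkiewicz–Zygmund inequality, each of the $k^2$ entries of the matrix has $L^9$-norm at most $C\lambda^2n^{-1/2}$. Bound $D(U)^2$ by the sum of the squared entries and apply the triangle inequality in $L^{9/2}$.

(2) For every real $x$,
$$e^{x-x^2/2}\le1+x+x^2/2 .$$
For $x\ge0$ this follows from $x-x^2/2\le\log(1+x)$, and for $x\le0$ from $e^x\le1+x+x^2/2$. Fix $u\in\mathbb R^k$ and put $x_i:=n^{-1/2}u^tU_i$. By independence,
$$\mathbb E\exp\Big(u^tS-\frac12\sum_ix_i^2\Big)\le\Big(1+\frac{\|u\|^2}{2n}\Big)^n\le e^{\|u\|^2/2}.$$
On $\{D(U)\le1/2\}$ we have $\sum_ix_i^2\le\frac32\|u\|^2$, so
$$\mathbb E\big(e^{u^tS}\,\mathbb 1_{\{D(U)\le1/2\}}\big)\le e^{5\|u\|^2/4}.$$
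Now take $u=G/\sqrt5$, with $G$ standard normal in $\mathbb R^k$ and independent of the sample, and integrate over $G$. By Tonelli's theorem the left-hand side becomes the expectation in the statement. The right-hand side becomes $\mathbb Ee^{\|G\|^2/4}=2^{k/2}$. $\square$

## B. Proof of Proposition 3.1

Let $x,y,u$ be nonnegative sequences. The identity $\sum_ju_jx_j=\int_0^\infty\sum_{j:u_j>t}x_j\,dt$ shows that $\sum_ju_jx_j\le\sum_ju_jy_j$ in each of two situations:

* **(a)** $u$ is nondecreasing and $\sum_{j>k}x_j\le\sum_{j>k}y_j$ for all $k\ge0$;
* **(b)** $u$ is nonincreasing and $\sum_{j\le k}x_j\le\sum_{j\le k}y_j$ for all $k\ge1$.

For $f\in\mathbb H$, put $c_j:=\langle f,e_j\rangle_\Gamma$ and $f^k:=\sum_{j\le k}c_je_j$, with $f^0:=0$. Since $f^k$ is the best approximation of $f$ from $\mathbb H_k$ in the norm $\|\cdot\|_\Gamma$, (A.1) gives $\|f-f^k\|_\Gamma^2\le d\sum_{j>k}\gamma_j[f]_j^2$. This tends to zero, so
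$$\sum_{j>k}c_j^2=\|f-f^k\|_\Gamma^2\le d\sum_{j>k}\gamma_j[f]_j^2 .$$
Using (a) with $u=b/\gamma$, we get
$$\sum_j\frac{b_j}{\gamma_j}c_j^2\le d\|f\|_b^2.\tag{B.1}$$

For a bound in the other direction, note that $[\Gamma f]_{\underline k}=[\Gamma]_{\underline k}[f^k]_{\underline k}$ and that $[\Gamma]_{\underline k}\le d[\nabla_\gamma]_{\underline k}$ by (A.1). Hence
$$\sum_{j\le k}\frac{[\Gamma f]_j^2}{\gamma_j}\le d\,[\Gamma f]_{\underline k}^t[\Gamma]_{\underline k}^{-1}[\Gamma f]_{\underline k}=d\|f^k\|_\Gamma^2=d\sum_{j\le k}c_j^2 .$$
By (3.1) and (b) with $u=\gamma$,
$$\sum_j\gamma_j^2[f]_j^2\le d^2\|\Gamma f\|^2\le d^3\sum_j\gamma_jc_j^2 .$$
Apply this inequality to $f-f^k$ in place of $f$. As $[f-f^k]_j=[f]_j$ for $j>k$, it follows that
$$\sum_{j>k}\gamma_j^2[f]_j^2\le d^3\sum_{j>k}\gamma_jc_j^2\qquad\text{for all }k\ge0.$$
Then (a) with $u=\omega/\gamma^2$ yields
$$\|f\|_\omega^2\le d^3\sum_j\frac{\omega_j}{\gamma_j}c_j^2.\tag{B.2}$$

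Now let $\theta_j:=\langle\beta,e_j\rangle_\Gamma$ and $B_k:=d^3\sum_{j>k}(\omega_j/\gamma_j)\theta_j^2$. By (B.1), $\sum_j(b_j/\gamma_j)\theta_j^2\le dr$. Since $\omega/b$ and $\gamma/b$ are nonincreasing, this gives the two asserted bounds on $B_k$ and on $\|\beta-\beta^k\|_\Gamma^2=\sum_{j>k}\theta_j^2$. Finally, (B.2) applied to $\beta-\beta^k$ and to $\beta^k-\beta^l$ gives (2.6). $\square$

## C. Proof of Proposition 3.2

Put $V:=(\langle e_j,X\rangle)_{j\le N}$ and $V_{ij}:=\langle e_j,X_i\rangle$. Each of $V$, $\varepsilon V$ and $Y/\sigma_Y$ is centred with identity covariance matrix. In the notation of Lemma A.1, define
$$D:=\max\{D(V),\,D(\varepsilon V),\,D(Y/\sigma_Y)\},\qquad\mathcal E_n:=\{D\le1/2\}.$$

On $\mathcal E_n$ we have $\frac12\sigma_Y^2\le\widehat\sigma_Y^2\le\frac32\sigma_Y^2$. Furthermore, $[\widehat\Gamma]_{\underline k}\ge\frac12[\Gamma]_{\underline k}\ge(2d)^{-1}[\nabla_\gamma]_{\underline k}$ for every $k\le N$, whence
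$$\|[\widehat\Gamma]_{\underline k}^{-1}\|_s\le2d/\gamma_k,\qquad\widehat\Delta_k\le2d\Delta_k^\gamma.\tag{C.1}$$
The columns of the matrix $(V_{ij})_{i\le n,\,j\le k}$ span the range of $P_k$, and on $\mathcal E_n$ their Gram matrix is at least $(n/2)I$. Thus, on $\mathcal E_n$,
$$\|P_ky\|^2\le\frac2n\sum_{j\le k}\Big(\sum_{i=1}^ny_iV_{ij}\Big)^2\qquad\text{for all }y\in\mathbb R^n,\ k\le N.\tag{C.2}$$

**Proof of part 1.** Increasing $a$ cannot increase $M_n(a)$, so (C.1) gives $\widehat M\ge M_n^-\ge m$. The estimator $\widehat\beta_1$ is not thresholded, by (C.1) and $2d\le n$. For $2\le k\le\widehat M$, the estimator $\widehat\beta_k$ is not thresholded by the definition of $\widehat M$.

Since $\log(m+2)>1$, (C.1) also gives
$$\widehat\delta_m\le2d(1+\log2d)\,\delta_m^\gamma\le4d^2\delta_m^\gamma .$$
By (2.3), $\widehat\sigma_m^2\le6\sigma_Y^2\le6d(\sigma^2+r)$, and the bound on $p_m$ follows.

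**Proof of part 2.** Let $S_k:=n^{-1/2}\sum_i\varepsilon_i(V_{i1},\dots,V_{ik})^t$. On $\mathcal E_n$, (C.2) gives $\|P_k\boldsymbol\varepsilon\|^2\le2\|S_k\|^2$, and (2.3) gives $\widehat\sigma_k^2\ge\sigma_Y^2\ge\sigma^2$. As $14\kappa\ge12\cdot21$ and $x_+\le10e^{x/10}$,
$$(6\nu_k-p_k)_+\le\frac{12\sigma^2}n\,\widehat\Delta_k\big(\|S_k\|^2-21k\widehat\Lambda_k\big)_+\le\frac{120\sigma^2}n\,\widehat\Delta_k\,e^{-2.1k\widehat\Lambda_k}\,e^{\|S_k\|^2/10}.$$
By the definition of $\widehat\Lambda_k$, we have $\widehat\Lambda_k\ge1$ and
$$\widehat\Delta_k\le(k+2)^{\widehat\Lambda_k}\le3^{k\widehat\Lambda_k}\le e^{1.1k\widehat\Lambda_k}.$$
Hence $\widehat\Delta_ke^{-2.1k\widehat\Lambda_k}\le e^{-k}$, whatever the value of $\widehat\Delta_k$.

Apply part 2 of Lemma A.1 to the vector $U$ formed by the first $k$ coordinates of $\varepsilon V$, for which $D(U)\le D$. Summing over $k$,
$$\mathbb E(T\,\mathbb 1_{\mathcal E_n})\le\frac{120\sigma^2}n\sum_{k\ge1}\big(\sqrt2/e\big)^k\le\frac{C\sigma^2}n .$$

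**Proof of part 3.** For $j\le k$, the variable $\langle\beta-\beta^k,X\rangle\langle e_j,X\rangle$ is centred, by the definition of $\beta^k$. By the Cauchy–Schwarz inequality and Assumption 3.2, its variance is at most $\eta^4\|\beta-\beta^k\|_\Gamma^2$. Hence (C.1), (C.2) and Proposition 3.1 give, for $k\le N$,
$$\mathbb E(\zeta_k\mathbb 1_{\mathcal E_n})\le4d\Delta_k^\gamma\,\frac kn\,\eta^4\|\beta-\beta^k\|_\Gamma^2\le4d^2r\eta^4\,\frac kn\cdot\frac{\Delta_k^\gamma\gamma_k}{b_k}.$$
For $j\le k$, Assumption 3.1 implies $\gamma_k/\gamma_j\le(\omega_k/\omega_j)^{1/2}$ and $\omega_j\le b_j\le b_k$. Therefore $\omega_j\gamma_k/\gamma_j\le(b_k\omega_k)^{1/2}$, and so
$$\frac{\Delta_k^\gamma\gamma_k}{b_k}\le\Big(\frac{\omega_k}{b_k}\Big)^{1/2}\le\Big(\frac{\omega_m}{b_m}\Big)^{1/2}\qquad\text{for }k\ge m.$$
Since $\sum_{k\le N}k\le N^2\le\sqrt n$, we conclude that
$$\mathbb E(Z_m\mathbb 1_{\mathcal E_n})\le4d^2r\Big(\frac{\omega_m}{b_m}\cdot\frac{\eta^8}n\Big)^{1/2}\le2d^2r\Big(\frac{\omega_m}{b_m}+\frac{\eta^8}n\Big).$$

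**Proof of part 4.** Let $k\le\widehat M$ and $\widehat\beta_k\ne0$. Then $\omega_{(k)}\|[\widehat\Gamma]_{\underline k}^{-1}\|_s\le n$, by the threshold if $k=1$ and by the definition of $\widehat M$ if $k\ge2$. It follows that
$$\|\widehat\beta_k\|_\omega^2\le\omega_{(k)}\|[\widehat\Gamma]_{\underline k}^{-1}\|_s\,n^{-1}\|P_k\mathbf Y\|^2\le n\widehat\sigma_Y^2 .$$
As $\|\beta\|_\omega^2\le\|\beta\|_b^2\le r$, we always have
$$\|\widehat\beta_{\widehat m}-\beta\|_\omega^2\le W:=2n\widehat\sigma_Y^2+2r .$$
The second assertion follows from $\mathbb EW\le4nd(\sigma^2+r)$.

For the first assertion, note that $\|Y\|_{L^{18}}\le\eta(\sigma+\|\beta\|_\Gamma)\le\sqrt2\,\eta\sigma_Y$, so that $\|W\|_{L^9}\le6n\eta^2d(\sigma^2+r)$. The coordinates of $V$, $\varepsilon V$ and $Y/\sigma_Y$ have $L^{18}$-norms at most $\eta$, $\eta^2$ and $\sqrt2\,\eta$, respectively; the second bound uses independence. Part 1 of Lemma A.1 thus gives
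$$\|D\|_{L^9}\le C\eta^4Nn^{-1/2}\le C\eta^4n^{-1/4}.$$
Since $\mathbb 1_{\mathcal E_n^c}\le(2D)^8$, Hölder's inequality yields
$$\mathbb E(W\mathbb 1_{\mathcal E_n^c})\le\|W\|_{L^9}\|2D\|_{L^9}^8\le Cd(\sigma^2+r)\,\eta^{34}/n.\qquad\square$$
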